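\documentclass[parskip=full]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\upd}{\mathrm{d}}
\newcommand{\dvol}{\mathrm{dvol}}
\newcommand{\DEC}{\mathcal{I}^{>}}
\newcommand{\DW}{\overline{D}}
\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\Adeg}{\hat A\text{-}\mathrm{deg}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A Short Proof of the Enlargeability Obstruction for Initial Data Sets}
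\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An initial data set on a closed manifold $M$ consists of a Riemannian metric $g$ and a symmetric $2$-tensor $k$. Glöckle proved that if $M$ is spin and $\hat A$-area-enlargeable, then expanding data cannot be deformed into contracting data while keeping the strict dominant energy condition. We give a short proof of this theorem in its full generality. The main step compares the signatures of two hermitian forms on a finite-dimensional space of spinors. All operators live on a closed manifold, even when the enlarging coverings are infinite, and the only index theory needed is the Atiyah-Singer formula for a single twisted Dirac operator.
\end{abstract}

\section{Introduction}
Many topological obstructions to positive scalar curvature have counterparts in general relativity, where the curvature assumption comes from the positivity of energy. A spacelike hypersurface $M$ in a time-oriented spacetime inherits a Riemannian metric $g$ and a second fundamental form $k$. Such an \emph{initial data set} $(g,k)$ determines an energy density $\rho$ and a momentum density $j$ through the constraint equations
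\begin{equation}\label{eq:CE}
\begin{aligned}
2\rho &= \scal^g + (\tr k)^2 - |k|^2,\\
j &= \dv k - \upd \tr k.
\end{aligned}
\end{equation}
The \emph{strict dominant energy condition} is the inequality $\rho > |j|$. For $k=0$ it says that $g$ has positive scalar curvature (psc).

Let $M$ be closed of dimension $n \geq 2$, and let $\DEC(M)$ be the space of initial data sets satisfying this condition, with the $C^\infty$-topology. For large $\tau>0$ the expanding data $(g,\tau g)$ lie in a path-component $C^+$ of $\DEC(M)$, and the contracting data $(g,-\tau g)$ lie in a path-component $C^-$. These components model the time slices near a big bang and near a big crunch. A spacetime evolving from one to the other under the strict dominant energy condition can only exist if $C^+=C^-$.

The two components agree if $M$ has a psc metric. Glöckle showed that they differ if $M$ is spin with non-zero $\alpha$-index \cite{G1}; see \cite{AG} for the non-strict energy condition. In \cite{G2} he reached the same conclusion for spin manifolds that are enlargeable in the sense of Gromov and Lawson \cite{GL1,GL2}, which brings in examples of dimension three such as the torus. This article gives a simpler proof of that result.

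\begin{Main}[Theorem~\ref{Thm:Main}]
Let $M$ be a closed $\hat A$-area-enlargeable spin manifold. Then no path in $\DEC(M)$ joins an initial data set with $\tr k \leq 0$ to one with $\tr k \geq 0$. In particular, $C^+ \neq C^-$.
\end{Main}

The formulation in terms of the sign of $\tr k$ also appears, with strict inequalities, in the journal version of \cite{G2}. Our comparisons below refer to the arXiv version.

As in \cite{G2}, we play two facts against each other. The energy condition makes Dirac-Witten operators with almost flat coefficients injective, whereas a non-zero index forces one of the operators along the path to have a kernel. In \cite{G2} the second fact rests on a K-theory class of Clifford-linear Fredholm families on continuous fields of Hilbert spaces, built from possibly non-compact coverings. This class is evaluated with the Bott map and a relative index theorem, whose proof uses elliptic boundary value problems.

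None of these tools is needed here. Let us describe the idea when $n$ is even and the coverings are finite. The low eigenspinors of a twisted Dirac operator span a finite-dimensional graded space $V=V^+\oplus V^-$, and $\dim V^+-\dim V^-$ is the index. Each Dirac-Witten operator along the path defines a hermitian form on this one space. Dirac operators are odd, so the restrictions of the form to $V^+$ and to $V^-$ involve only the term containing $\tr k$. Reversing the sign of $\tr k$ therefore reverses the signature, and some form must be degenerate. As $V$ grows, null vectors of these forms subconverge to a non-zero element of a kernel. An infinite covering is replaced by the double of a large compact domain. The energy condition may fail on the part that has been glued on, and a potential term makes up for this.

Several ingredients are borrowed. The Dirac-Witten operator and its relation to the energy condition are due to Witten \cite{W}, cf.~\cite{PT}, and the twist bundles are those of Gromov and Lawson. Reading off an index from the signature of a spectral truncation is the idea of the spectral localizer of Loring and Schulz-Baldes \cite{LSB}. Doubles and potentials are used in a similar way by Zhang \cite{Z}, Cecchini \cite{C} and Cecchini and Zeidler \cite{CZ}, and the tangent profile of our potential comes from the long neck principle in the last two articles. Dirac-Witten operators with potential occur in \cite{G2} and \cite{CLZ}. Our contribution is the observation that a single truncation serves for a whole path of metrics and potentials, so that the proof reduces to linear algebra and one compactness argument.

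Section~\ref{Sec:DW} introduces the operators and a criterion for their injectivity. Section~\ref{Sec:IVT} contains the signature argument, and Section~\ref{Sec:Enl} deduces the main theorem. The appendix verifies the Schrödinger-Lichnerowicz type formula that we use. No result of \cite{G1,G2} enters the proof. Neither does the Gromov-Lawson obstruction to psc, which is the special case of a constant path with $k=0$.

\section{Initial data sets and twisted Dirac-Witten operators}\label{Sec:DW}
In this section and the next, $X$ is a closed spin manifold of even dimension $n$, not necessarily connected. We fix hermitian vector bundles $E^+,E^-\to X$ with metric connections and put $E=E^+\oplus E^-$.

Let $(g,k)$ be an initial data set on $X$. We identify vectors and covectors by means of $g$ and write $e_1,\ldots,e_n$ for a local orthonormal frame. Let $\Sigma X$ be the complex spinor bundle and $\omega$ its chirality involution. Clifford multiplication is skew-adjoint, with $v\cdot v\cdot{} = -|v|^2$. On $W=\Sigma X\otimes E$ we define
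\[
e_0=\omega\otimes\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
This is a parallel self-adjoint involution that anti-commutes with Clifford multiplication. It serves both as multiplication by the timelike unit normal and as a grading: we denote its $\pm1$-eigenbundles by $W^\pm$ and call an operator \emph{odd} if it exchanges them.

The twisted Dirac operator $D=\sum_\mu e_\mu\cdot\nabla_{e_\mu}$ on $W$ is odd, elliptic and formally self-adjoint. Apart from basic elliptic theory on closed manifolds, we use two classical facts about it. The first is the Lichnerowicz formula \cite[Thm.~II.8.17]{LM}
\begin{equation}\label{eq:Lich}
D^2=\nabla^*\nabla+\tfrac14\scal^g+\mathcal R^E,
\qquad
\mathcal R^E=\sum_{\mu<\nu}e_\mu\cdot e_\nu\cdot{}\otimes R^E(e_\mu,e_\nu).
\end{equation}
The second is the Atiyah-Singer formula \cite[Thm.~III.13.10]{LM}. Applied to $E^+$ and $E^-$, it gives
\begin{equation}\label{eq:AS}
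\dim\ker D|_{W^+}-\dim\ker D|_{W^-}
=\int_X\hat A(TX)\wedge\bigl(\ch E^+-\ch E^-\bigr)=:\hat A(X,E).
\end{equation}

The \emph{Dirac-Witten operator} of $(g,k)$ is
\[
\DW=D-\tfrac12(\tr k)\,e_0 .
\]
We will add a further term of order zero.

\begin{Def}
Suppose that $E^+$ and $E^-$, with their metrics and connections, are identified over an open set $U\subseteq X$. Over $U$, put
\[
T=\omega\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
A \emph{potential} is an endomorphism $\phi T$ of $W$, extended by zero outside $U$, where $\phi\in C^\infty(X,\R)$ has support in $U$. We allow $U=\emptyset$ and $\phi=0$.
\end{Def}

The involution $T$ is parallel and self-adjoint, and it anti-commutes with $e_0$ and with Clifford multiplication. A short calculation, carried out in the appendix, turns \eqref{eq:Lich} into
\begin{equation}\label{eq:SL}
(\DW+\phi T)^2=\onabla^*\onabla+\tfrac12(\rho-e_0\,j\cdot{})+\mathcal R^E+\phi^2+\upd\phi\cdot T,
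\end{equation}
where $\onabla_v=\nabla_v-\frac12e_0\,k(v,-)\cdot{}$.

\begin{Lem}\label{Lem:Inj}
The operator $\DW+\phi T$ has trivial kernel if, at every point of $X$,
\begin{equation}\label{eq:Pos}
\tfrac12(\rho-|j|)-|\mathcal R^E|+\phi^2-|\upd\phi|>0.
\end{equation}
Here $|\mathcal R^E|$ is the pointwise operator norm.
\end{Lem}
\begin{proof}
Let $\psi$ be in the kernel. Applying \eqref{eq:SL} to $\psi$ and integrating against $\psi$ gives
\[
0\geq\int_X\Bigl(\tfrac12(\rho-|j|)-|\mathcal R^E|+\phi^2-|\upd\phi|\Bigr)|\psi|^2\,\dvol^g,
\]
so $\psi=0$.
\end{proof}

\section{An intermediate value theorem for Dirac-Witten operators}\label{Sec:IVT}
We now show that a change of sign of $\tr k$ produces a kernel. No energy condition is assumed in this section. Paths of initial data sets are continuous in the $C^\infty$-topology, and a subscript $t$ marks the objects belonging to $(g_t,k_t)$. In particular, $\tr k_t$ is taken with respect to $g_t$.

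\begin{Thm}\label{Thm:IVT}
Suppose that $\hat A(X,E)\neq0$, and let $\phi T$ be a potential. Let $(g_t,k_t)_{t\in[0,1]}$ be a path of initial data sets on $X$ with $\tr k_0\leq0\leq\tr k_1$. Then $\DW_t+\phi T$ has non-trivial kernel for some $t\in[0,1]$.
\end{Thm}
\begin{proof}
\emph{Step 1: Passing to one bundle.}
We identify the spinor bundles in the usual way \cite{BG}. Let $b_t$ be the positive $g_0$-symmetric endomorphism of $TX$ with $g_t(b_t-,b_t-)=g_0$. It maps $g_0$-orthonormal frames to $g_t$-orthonormal frames, and since $b_0$ is the identity, these maps lift to the spin structures. All operators then act on the hermitian bundle $W$ of $g_0$, the endomorphisms $e_0$ and $T$ do not depend on $t$, and
\[
D_t=\sum_\mu e_\mu\cdot\nabla^t_{b_te_\mu}.
\]
Here the frame and the Clifford multiplication belong to $g_0$, and $\nabla^t$ is induced by $b_t^{-1}\circ\nabla^{g_t}\circ b_t$ and the connection of $E$.

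From now on $D$, $\nabla$, the $L^2$-product $(-,-)$ and the $H^1$-norm refer to $g_0$. Write $\dvol^{g_t}=w_t\,\dvol^{g_0}$ and set
\[
B_t=w_t\,(\DW_t+\phi T).
\]
This elliptic operator has the same kernel as $\DW_t+\phi T$ and is formally self-adjoint for $(-,-)$. Its coefficients are continuous on $[0,1]\times X$, so $B_t\colon H^1\to L^2$ is norm-continuous in $t$.

The leading part of $B_t$ is $\sum_{\mu,\nu} a_{\mu\nu}\,e_\mu\cdot\nabla_{e_\nu}$, where the matrix $a_{\mu\nu}=w_t\,g_0(b_te_\mu,e_\nu)$ is symmetric and positive definite. By the Clifford relations,
\[
\tfrac12(DB_t+B_tD)=-\sum_{\mu,\nu}a_{\mu\nu}\nabla_{e_\mu}\nabla_{e_\nu}+\text{terms of order at most one}.
\]
Integrating by parts, we find for each $t$ constants $c,C>0$ such that all smooth sections $\psi$ satisfy
\begin{equation}\label{eq:Garding}
\operatorname{Re}\,(B_t\psi,D\psi)\geq c\,\|\psi\|_{H^1}^2-C\,\|\psi\|_{H^1}\|\psi\|_{L^2}.
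\end{equation}

\emph{Step 2: Comparing signatures.}
For $i\in\mathbb N$, let $V_i$ be the sum of the eigenspaces of $D^2$ with eigenvalue at most $i$. It is a finite-dimensional space of smooth sections, invariant under $D$ and $e_0$. Thus it splits as $V_i^+\oplus V_i^-$. On the orthogonal complement of $\ker D$ in $V_i$, the odd operator $D$ is invertible. Hence \eqref{eq:AS} gives
\begin{equation}\label{eq:Dim}
\dim V_i^+-\dim V_i^-=\hat A(X,E)\neq0.
\end{equation}
Consider the hermitian forms $q_t=(B_t-,-)$ on $V_i$. Since $D_t$ and $\phi T$ are odd,
\[
q_t(\psi,\psi)=\mp\frac12\int_X(\tr k_t)\,|\psi|^2\,\dvol^{g_t}
\qquad\text{for }\psi\in V_i^\pm.
\]
Suppose that all $q_t$ are non-degenerate. Then the numbers $n_+$ and $n_-$ of positive and negative eigenvalues are independent of $t$, and $n_++n_-=\dim V_i$. A subspace on which some $q_t$ is non-negative meets the negative eigenspace of $q_t$ trivially, so its dimension is at most $n_+$. Now $q_0\geq0$ on $V_i^+$ and $q_1\geq0$ on $V_i^-$, so
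\[
n_+\geq\max(\dim V_i^+,\dim V_i^-).
\]
The same bound holds for $n_-$, because $q_1\leq0$ on $V_i^+$ and $q_0\leq0$ on $V_i^-$. By \eqref{eq:Dim}, adding the two bounds gives $n_++n_->\dim V_i$, a contradiction.

So one of the forms is degenerate: there are $t_i\in[0,1]$ and $\psi_i\in V_i$ with
\begin{equation}\label{eq:Null}
\|\psi_i\|_{H^1}=1
\qquad\text{and}\qquad
B_{t_i}\psi_i\perp V_i.
\end{equation}

\emph{Step 3: Taking the limit.}
By Rellich's theorem we can pass to a subsequence along which $t_i\to t$, and $\psi_i\to\psi$ weakly in $H^1$ and strongly in $L^2$. Norm-continuity gives $(B_t-B_{t_i})\psi_i\to0$ in $L^2$, so $B_{t_i}\psi_i$ converges weakly to $B_t\psi$. The spaces $V_i$ increase and their union is dense in $L^2$. Thus \eqref{eq:Null} implies $B_t\psi=0$, and $\psi$ is smooth by elliptic regularity.

It remains to show that $\psi\neq0$. The sections $D\psi_i$ lie in $V_i$ and are bounded in $L^2$. Therefore
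\[
(B_t\psi_i,D\psi_i)=\bigl((B_t-B_{t_i})\psi_i,D\psi_i\bigr)\longrightarrow0.
\]
Inserting $\psi_i$ into \eqref{eq:Garding} and passing to the limit yields $C\|\psi\|_{L^2}\geq c>0$.
\end{proof}

\section{The obstruction for enlargeable manifolds}\label{Sec:Enl}
We use the same notion of enlargeability as \cite{G2}. A smooth map $f$ between Riemannian manifolds is \emph{$\epsilon$-area-contracting} if $|\Lambda^2\upd f|\leq\epsilon$ everywhere. If $M'$ is an oriented $n$-manifold, $d\geq1$, and $f\colon M'\to S^d$ is constant outside a compact set, then the \emph{$\hat A$-degree} of $f$ is characterized by
\[
\int_{M'}\hat A(TM')\wedge f^*\alpha=\Adeg(f)\int_{S^d}\alpha
\qquad\text{for all }\alpha\in\Omega^d(S^d).
\]
It does not depend on a metric and vanishes unless $d\equiv n \bmod 4$.

\begin{Def}
A closed oriented Riemannian manifold $M$ is \emph{area-enlargeable in dimension $d\geq1$} if for each $\epsilon>0$ some Riemannian covering $M'\to M$, finite or not, has an $\epsilon$-area-contracting map to the unit sphere $S^d$ which is constant outside a compact set and has non-zero $\hat A$-degree. In dimension $d=0$ the condition is that some component of $M$ has non-zero $\hat A$-genus. We call $M$ \emph{$\hat A$-area-enlargeable} if it is area-enlargeable in some dimension $d\geq0$.
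\end{Def}

Any two metrics on $M$ are uniformly equivalent, so the choice of metric does not matter.

\begin{Thm}[Main Theorem]\label{Thm:Main}
Let $M$ be a closed $\hat A$-area-enlargeable spin manifold. Then there is no path $(g_t,k_t)_{t\in[0,1]}$ in $\DEC(M)$ with $\tr k_0\leq0\leq\tr k_1$. In particular, if $\tau>0$ and both $(g,-\tau g)$ and $(g,\tau g)$ belong to $\DEC(M)$, then they lie in different path-components.
\end{Thm}
\begin{proof}
Assume that there is such a path. We will construct a path on a closed manifold $X$ to which Theorem~\ref{Thm:IVT} applies and along which \eqref{eq:Pos} holds. This contradicts Lemma~\ref{Lem:Inj}.

Let $M$ be area-enlargeable in dimension $d$, and let $n=\dim M$. If $d=0$, we take for $X$ a component with non-zero $\hat A$-genus, for $E^+$ the trivial line bundle, $E^-=0$ and $\phi=0$. So let $d\geq1$. After rotations, all maps to $S^d$ under consideration take one fixed value $p$ outside a compact set.

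\emph{Step 1: Reduction to even dimension.}
If $n$ is odd, we pass to the path $(g_t+\upd s^2,k_t)$ on $M\times S^1$, where $S^1=\R/\Z$. This changes none of $\rho$, $j$ and $\tr k$.

We recall why $M\times S^1$ is area-enlargeable in dimension $d+1$. Fix a smooth map $\sigma\colon S^d\times S^1\to S^{d+1}$ which sends a small open ball, disjoint from $\{p\}\times S^1$, by an orientation-preserving diffeomorphism onto the complement of a point, and which sends everything else to that point. Given an $\epsilon$-area-contracting map $f\colon M'\to S^d$ as in the definition, consider
\[
M'\times\R/m\Z\longrightarrow S^{d+1},\qquad (x,s)\longmapsto\sigma\bigl(f(x),s/m\bigr).
\]
This map is constant outside a compact set. For an integer $m\geq\sup|\upd f|/\epsilon$, it contracts areas by the factor $\epsilon\sup|\Lambda^2\upd\sigma|$. It has the same $\hat A$-degree as $f$: choose $\alpha$ such that $\sigma^*\alpha$ is a product of bump forms on $S^d$ and $S^1$, and apply Fubini's theorem. We may thus assume that $n$, and hence $d$, is even.

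\emph{Step 2: Choice of the covering.}
Replacing $(g_t,k_t)$ by $(\lambda^2g_t,\lambda k_t)$ multiplies $\rho_t-|j_t|$ by $\lambda^{-2}$. As $[0,1]\times M$ is compact, we may assume that $\rho_t-|j_t|\geq6$, and we may fix a metric $h$ on $M$ with $h\leq g_t$ for all $t$.

Since $d$ is even, there is a hermitian bundle $F\to S^d$ with metric connection such that $\int_{S^d}\ch F\neq0$, for instance a half-spinor bundle. Choose $\epsilon>0$ with $\binom n2\,\epsilon\sup|R^F|\leq1$. Enlargeability of $(M,h)$ provides a covering $M'\to M$ and an $\epsilon$-area-contracting map $f\colon M'\to S^d$ with $\Adeg(f)\neq0$ and $f\equiv p$ outside a compact set $K$. We lift all data to $M'$. The map $f$ is also $\epsilon$-area-contracting for each $g_t$, so
\begin{equation}\label{eq:Curv}
|\mathcal R_t^{f^*F}|\leq1\qquad\text{for all }t.
\end{equation}
The metric $h$ is complete on $M'$. By smoothing a slowly increasing function of the distance from $K$, we obtain a smooth function $\chi\colon M'\to[0,1]$ that vanishes near $K$, equals $1$ outside a compact set $L\supseteq K$, and satisfies
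\begin{equation}\label{eq:Chi}
|\upd\chi|_{g_t}\leq|\upd\chi|_h\leq\tfrac12.
\end{equation}

\emph{Step 3: Passing to a closed manifold.}
Choose a compact domain $N\subseteq M'$ with smooth, possibly empty, boundary whose interior $N^\circ$ contains $L$. Its double $X=N\cup_{\partial N}(-N)$ is a closed spin manifold. We extend $f|_N$ and $\chi|_N$ to $X$ by the constants $p$ and $1$.

To extend the path, take any metric $g'$ on $X$ and smooth functions $u,v\colon X\to[0,1]$ supported in $N^\circ$, with $u=1$ near $L$ and $v=1$ on $\supp u$. Then
\[
\bigl(v\,g_t+(1-v)\,g',\;u\,k_t\bigr)
\]
is a path of initial data sets on $X$ that agrees with the lifted path near $L$. The trace of its second component is $u\tr k_t$, so the sign conditions at $t=0$ and $t=1$ still hold. From now on $(g_t,k_t)$ denotes this path.

Let $E^+=f^*F$, and let $E^-=X\times F_p$ carry the trivial connection. Over $U=X\setminus K$ the map $f$ is constant, so these bundles agree there, including metrics and connections. If $\alpha\in\Omega^d(S^d)$ represents the top-degree part of $\ch F$, then $\ch E^+-\ch E^-$ is represented by $f^*\alpha$, which is supported in $K$. Hence
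\[
\hat A(X,E)=\Adeg(f|_{N^\circ})\int_{S^d}\ch F\neq0,
\]
and Theorem~\ref{Thm:IVT} applies for every potential.

\emph{Step 4: Choice of the potential.}
Put $\kappa_t=\frac12(\rho_t-|j_t|)-|\mathcal R_t^E|$. By our normalization and \eqref{eq:Curv}, we have $\kappa_t\geq2$ on $L$. By compactness, $\kappa_t$ is bounded below on $[0,1]\times X$. We can therefore choose $\theta\in(0,\frac\pi2)$ with $\kappa_t+\tan^2\theta>0$ on $X$ for all $t$. Define
\[
\phi=\tan(\theta\chi).
\]
This function is smooth and supported in $U$. On $L$, inequality \eqref{eq:Chi} gives $|\upd\phi|_{g_t}\leq\frac\theta2(1+\phi^2)\leq1+\phi^2$, and thus
\[
\kappa_t+\phi^2-|\upd\phi|_{g_t}\geq1.
\]
On the open set $X\setminus L$ the function $\phi$ is the constant $\tan\theta$, and the same expression equals $\kappa_t+\tan^2\theta>0$. So \eqref{eq:Pos} holds on $X$ for every $t$. By Lemma~\ref{Lem:Inj}, none of the operators $\DW_t+\phi T$ has a kernel, contradicting Theorem~\ref{Thm:IVT}.

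The last assertion follows from $\tr(\pm\tau g)=\pm n\tau$.
\end{proof}

\appendix
\section{Schrödinger-Lichnerowicz formula in the presence of a potential}
\begin{Lem}
Formula \eqref{eq:SL} holds for every initial data set $(g,k)$ on $X$ and every potential $\phi T$.
\end{Lem}
\begin{proof}
We compute at a point where the frame satisfies $\nabla e_\mu=0$. The endomorphisms $A_\mu=-\frac12e_0\,k(e_\mu,-)\cdot{}$ are self-adjoint, and $A_\mu^2=\frac14|k(e_\mu,-)|^2$. Hence
\[
\onabla^*\onabla=\sum_\mu(-\nabla_{e_\mu}+A_\mu)(\nabla_{e_\mu}+A_\mu)
=\nabla^*\nabla+\tfrac12e_0\,(\dv k)\cdot{}+\tfrac14|k|^2.
\]
As $e_0$ anti-commutes with $D$ and with Clifford multiplication,
\[
\DW^2=D^2+\tfrac12e_0\,(\upd\tr k)\cdot{}+\tfrac14(\tr k)^2.
\]
Subtracting, and using \eqref{eq:Lich} and \eqref{eq:CE}, we get
\[
\DW^2-\onabla^*\onabla=\tfrac12(\rho-e_0\,j\cdot{})+\mathcal R^E.
\]
Finally, $T$ anti-commutes with $\DW$ over $U$, so $(\DW+\phi T)^2=\DW^2+\phi^2+\upd\phi\cdot T$.
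\end{proof}

\end{document}
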